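\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\md}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\ub}{\overline{\beta}}

\title{Colorings of linear complexity on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b(n)$ be the number of colored $n$-balls in a coloring of a regular tree. Kim, Lee, Lim and Sim described the quotient graph when $b(n)=n+c$ for large $n$. We extend their theorem in two directions, with optimal constants. For colorings of unbounded type, the quotient graph is a ray or a line as soon as $\liminf b(n)/n=1$ and $\limsup b(n)/n<3/2$. For colorings with $b(n+1)-b(n)\le k$, we determine the largest possible number of ends for every $k$. On the other hand, for every $\varepsilon>0$ there is a coloring with $b(n)\le(1+\varepsilon)n+2$ whose quotient graph is the whole tree.
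\end{abstract}

\maketitle

\section{Introduction}

The factor complexity $p(n)$ of an infinite word counts its factors of length $n$. A word which is not eventually periodic has $p(n)\ge n+1$, and much is known about words near this bound (see \cite{Lo}). Sturmian words attain it, quasi-Sturmian words eventually exceed it by a constant, and Aberkane \cite{Ab} studied the larger class with $p(n)/n\to1$. Ormes and Pavlov \cite{OP} showed that a biinfinite word with $\limsup p(n)/n<3/2$ is uniformly recurrent or eventually periodic in both directions. Cassaigne \cite{Ca1} proved that $p(n)=O(n)$ if and only if $p(n+1)-p(n)$ is bounded.

Kim and Lim \cite{KL,KL2} developed a parallel theory for trees. Let $T$ be the $d$-regular tree, $d\ge2$. A \emph{coloring} is a map $\phi$ from the vertex set $VT$ to a finite alphabet. A \emph{colored $n$-ball} is a ball of radius $n$ in $T$, taken up to color-preserving isometry. The \emph{factor complexity} $b(n)$ is the number of colored $n$-balls. We write
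\[
s(n)=b(n+1)-b(n),\qquad \lb=\liminf_{n\to\infty}\frac{b(n)}n,\qquad \ub=\limsup_{n\to\infty}\frac{b(n)}n .
\]
The \emph{quotient graph} is $X=\Gamma\backslash T$, where $\Gamma$ consists of all color-preserving automorphisms. It is edge-indexed: $i(x,y)$ is the number of neighbors in the orbit $y$ of a vertex in the orbit $x$. The coloring is \emph{periodic} if $X$ is finite. Otherwise $s(n)\ge1$ for all $n$ \cite{KL}, so that $\lb\ge1$.

We write $\md$ for graph distance and $B_X(x,r)$ for the set of vertices within distance $r$ of $x$. The \emph{number of ends} $e(X)$ is the supremum, over finite vertex sets $F$, of the number of infinite components of $X-F$. Loops are ignored when we speak of degrees, rays and (biinfinite) lines.

\begin{defn}[\cite{KL,KLLS}]
A colored $n$-ball is \emph{special} if it extends to at least two colored $(n+1)$-balls with the same center. The \emph{type set} $\Lambda_x$ of a vertex $x$ consists of those $n$ for which the $n$-ball at $x$ is special. A coloring is of \emph{bounded type} if one type set is finite, in which case all are, and of \emph{unbounded type} otherwise. It is \emph{uniformly recurrent} if, for each colored ball, the centers of its copies come within bounded distance of every vertex.
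\end{defn}

A coloring with $s(n)=1$ for all large $n$ is called \emph{quasi-Sturmian}. Extending the Sturmian case $b(n)=n+2$ of \cite{KL}, Kim, Lee, Lim and Sim \cite[Theorem 1.3]{KLLS} proved that the quotient graph of such a coloring is a finite graph with a ray attached if the type is bounded, and a ray or a line if the type is unbounded. Examples of higher complexity were given by Lee and Lim \cite{LL}, but we know of no earlier structure theorem for $X$ beyond the quasi-Sturmian case.

Our first theorem reaches the same conclusion for unbounded type from a much weaker hypothesis.

\begin{thm}[Quotient graphs of colorings of slope one]\label{Main1}
Let $\phi$ be of unbounded type with $\lb=1$ and $\ub<3/2$. Then $X$ is a ray or a line. The same holds for every uniformly recurrent coloring with $\lb=1$.
\end{thm}

This covers all colorings of unbounded type with $b(n)=n+o(n)$, and these need not be quasi-Sturmian (Example~\ref{ex:notQS}). Neither constant can be improved.

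\begin{thm}[Optimality]\label{Main2}
Let $d\ge3$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a uniformly recurrent coloring of unbounded type with two colors such that
\[
b(n)\le(1+\varepsilon)n+2\quad\text{for all }n\ge0
\]
and $\Gamma$ is trivial, that is, $X=T$. Its differences $s(n)$ are unbounded.
\item There is a coloring of unbounded type with $\lb=1$ and $\ub=3/2$ whose quotient graph has infinitely many vertices of degree $3$.
\end{enumerate}
\end{thm}

Thus linear complexity permits exponential growth and infinitely many ends, and Cassaigne's theorem fails on every regular tree of degree at least $3$. A bound on the differences does control $X$. The case $k=1$ of the next theorem is the description from \cite{KLLS} quoted above. A \emph{height function} on a graph is an integer-valued function on the vertices which changes by at most $1$ along each edge. Its \emph{width} is the supremum of the sizes of its level sets.

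\begin{thm}[Quotient graphs of colorings with bounded differences]\label{Main3}
Let $\phi$ be a non-periodic coloring with $s(n)\le k$ for all large $n$.
\begin{enumerate}
\item If $\phi$ is of bounded type, then $e(X)\le k$. If equality holds, then $X$ is a finite graph with $k$ rays attached.
\item If $\phi$ is of unbounded type, then $X$ has a height function of width at most $k$. In particular $|B_X(x,r)|\le k(2r+1)$ for all $x$ and $r$. Moreover,
\[
e(X)\le\max\bigl\{2,\ \lfloor k/2\rfloor+1\bigr\},
\]
and $e(X)\le2$ if $\phi$ is uniformly recurrent.
\end{enumerate}
For all $d\ge3$ and $k\ge1$, these bounds on $e(X)$ are attained.
\end{thm}

Finally, we characterize the colorings of bounded type whose complexity is as small as their number of ends allows. We call $\phi$ \emph{periodic at infinity} if there is a map from $X$ to a finite colored edge-indexed graph, not necessarily connected, which is a covering at all but finitely many vertices (see Section~\ref{sec:balls}). This condition plays the role of the periodic extensions in \cite[Theorem 1.5]{KLLS}, which treats one end and error $O(1)$.

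\begin{thm}[Colorings of bounded type]\label{Main4}
Let $\phi$ be non-periodic. If $\phi$ is of bounded type, then $e(X)\le\liminf s(n)\le\lb$. If $e=e(X)$ is finite and $x\in VX$, then the following are equivalent.
\begin{enumerate}
\item $\phi$ is of bounded type and $b(n)=en+o(n)$.
\item $\phi$ is periodic at infinity and $|B_X(x,r)|=er+o(r)$.
\end{enumerate}
They remain equivalent if both error terms are replaced by $O(1)$. In that case $X$ is a finite graph with $e$ rays attached, and $s(n)=e$ for all large $n$.
\end{thm}

In particular, a coloring of bounded type with $b(n)=n+o(n)$ has $e(X)=1$, and the spheres around $x$ are single vertices except for a set of radii of density zero.

Section~\ref{sec:balls} collects the basic properties of colored balls. Theorem~\ref{Main1} is proved in Section~\ref{sec:slope}. In Section~\ref{sec:ends} we prove Theorems~\ref{Main3} and~\ref{Main4}, and the examples there give Theorem~\ref{Main2}\,(2). The coloring of Theorem~\ref{Main2}\,(1) is constructed in Section~\ref{sec:rigid}.

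\section{Colored balls and type sets}\label{sec:balls}

In this section, we describe colored balls directly on edge-indexed graphs.

A \emph{colored graph} $Y$ is a vertex set $VY$, colored by a finite alphabet, together with integers $i(x,y)\ge0$ such that $\sum_y i(x,y)=d$, and $i(x,y)>0$ if and only if $i(y,x)>0$. The multiset $N(x)$ of \emph{neighbors} of $x$ contains $y$ with multiplicity $i(x,y)$; it may contain $x$. A simple graph with colored vertices and degrees at most $d$ is always regarded as a colored graph by giving its edges index $1$ and putting $i(x,x)=d-\deg x$.

A map $f:VY\to VZ$ is a \emph{covering at $y$} if it preserves the color of $y$ and $f(N(y))=N(f(y))$ as multisets. It is a \emph{covering} if this holds at every vertex. Paths lift along coverings, and $T\to X$ is a covering. For any connected $Y$, one constructs sphere by sphere a coloring of $T$, the \emph{lift} of $Y$, with a covering $T\to Y$.

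For vertices of possibly different colored graphs, write $x\sim_0y$ if they have the same color. Write $x\sim_{n+1}y$ if they have the same color and $N(x)$, $N(y)$ are \emph{matched by $\sim_n$}, meaning that some bijection between them pairs $\sim_n$-related vertices. By induction, these are successively finer equivalence relations, and $y\sim_nf(y)$ for every covering $f$. The $\sim_n$-class of $y$ depends only on the colors in $B_Y(y,n)$ and the neighbors of the vertices of $B_Y(y,n-1)$. Following a path, we also obtain:
\begin{equation}\label{path}
\text{if $x\sim_{n+r}y$ and $\md(x,x')\le r$, then $x'\sim_ny'$ for some $y'$ with $\md(y,y')\le r$.}
\end{equation}
The next lemma is the well-known link between color refinement and universal covers (cf.\ \cite{An}).

\begin{lem}\label{lem:refine}
Vertices $u,v$ of colored $d$-regular trees satisfy $u\sim_nv$ if and only if there is a color-preserving isometry between their $n$-balls.
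\end{lem}

\begin{proof}
An isometry gives $u\sim_nv$ by induction on $n$. Conversely, put $f(u)=v$ and extend $f$ sphere by sphere so that $f(y)\sim_{n-\md(u,y)}y$. If $\md(u,y)=j<n$, then $N(y)$ and $N(f(y))$ are matched by $\sim_{n-j-1}$. For $j>0$ the parents of $y$ and $f(y)$ are already $\sim_{n-j-1}$-related, so the remaining neighbors can be matched as well.
\end{proof}

Hence the lift of a connected graph $Y$ has as many colored $n$-balls as $Y$ has $\sim_n$-classes. We call these \emph{$n$-classes} and denote that of $y$ by $[y]_n$. By compactness, $u\sim_nv$ for all $n$ exactly when an isomorphism of colored trees takes $u$ to $v$. This has two consequences.
\begin{enumerate}
\item[(Q1)] A connected colored graph is the quotient graph of its lift if and only if it is \emph{reduced}, that is, $\bigcap_n[y]_n=\{y\}$ for all $y$.
\item[(Q2)] If $Y$ is connected and some $y\in VY$, $x\in VX$ satisfy $y\sim_nx$ for all $n$, then there is a covering $Y\to X$.
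\end{enumerate}
For (Q2), note that the lift of $Y$ is isomorphic to $(T,\phi)$, and each fiber of $T\to Y$ lies in one $\Gamma$-orbit.

\begin{lem}\label{lem:compare}
Let $f:VY\to VZ$ be a covering at every vertex outside a set $\Sigma$.
\begin{enumerate}
\item If $n<\md(y,\Sigma)$, then $y\sim_nf(y)$.
\item Let $L\ge1$. Suppose that for each $y\in\Sigma$, the map $f$ preserves the color of $y$, and $f(N(y))$, $N(f(y))$ are matched by $\sim_{L-1}$. Then $y\sim_nf(y)$ for all $y\in VY$ and $n\le L+\md(y,\Sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. If $(y,n)$ satisfies the relevant inequality, then so does $(y',n-1)$ for each $y'\in N(y)$. Thus $N(y)$ and $f(N(y))$ are matched by $\sim_{n-1}$. This suffices if $y\notin\Sigma$. If $y\in\Sigma$, we are in case (2) with $n-1\le L-1$, and the hypothesis applies.
\end{proof}

From now on $\phi$ is non-periodic, and classes are taken in $X$ unless stated otherwise. Define the \emph{weight} of an $n$-class as the number of $(n+1)$-classes in it, minus one. The total weight of the $n$-classes is $s(n)$, and $n\in\Lambda_x$ exactly when $[x]_n$ has positive weight; we then call $[x]_n$ special. By (Q1), $\Lambda_x$ is finite if and only if some $[x]_n$ is finite, and then $[x]_n=\{x\}$ for all $n$ beyond $\Lambda_x$. By \eqref{path}, this condition does not depend on $x$.

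Part (1) below is \cite[Lemma 2.11]{KL}. Part (2) isolates the argument of \cite[Proposition 2.11]{KLLS}.

\begin{lem}\label{lem:prop}
Let $x\in VX$ and $n\in\Lambda_x$, $n\ge1$.
\begin{enumerate}
\item Some $x'\in N(x)$ has $n-1\in\Lambda_{x'}$.
\item If $x'\in N(x)$ and $x$ is the only vertex of $N(x')$ in $[x]_n$, then $\Lambda_{x'}$ meets $\{n-1,n,n+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $y\in[x]_n\setminus[x]_{n+1}$ and match $N(x)$ with $N(y)$ by $\sim_{n-1}$. If (1) failed, this would be a matching by $\sim_n$, giving $x\sim_{n+1}y$.

For (2), let $y'\in N(y)$ be matched with $x'$. If the conclusion fails, then $y'\in[x']_{n-1}=[x']_{n+2}$. Since $y\in N(y')$, some $x''\in N(x')$ satisfies $x''\sim_{n+1}y$. Then $x''\in[x]_n$, so $x''=x$, contrary to the choice of $y$.
\end{proof}

\section{Quotient graphs of colorings of slope one}\label{sec:slope}

In this section, we prove Theorem~\ref{Main1}. The main point is that, under uniform recurrence, a single branch vertex of $X$ raises the complexity by a positive multiple of $n$.

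\begin{prop}\label{prop:branch}
If $\phi$ is uniformly recurrent and $X$ has a vertex of degree at least $3$, then $\lb>1$.
\end{prop}

\begin{proof}
Among the vertices of degree at least $3$, choose $x$ with $|B_X(x,2)|$ maximal. Choose $m$ so that the vertices of $B_X(x,2)$ lie in distinct $m$-classes, and put $U=[x]_{m+2}$.

Let $y\in U$. By \eqref{path}, for $j=1,2$ the ball $B_X(y,j)$ meets every $m$-class that $B_X(x,j)$ meets. Taking $j=1$, we see that $y$ has degree at least $3$. Taking $j=2$ and using maximality, we see that the vertices of $B_X(y,2)$ lie in distinct $m$-classes. Therefore, if $n\in\Lambda_y$ and $n\ge m+2$, Lemma~\ref{lem:prop}\,(2) applies to every neighbor of $y$. The ball $B_X(y,1)$ then has at least four vertices, in distinct $m$-classes, whose type sets meet $\{n-1,n,n+1\}$. Hence
\begin{equation}\label{four}
s(n-1)+s(n)+s(n+1)\ge4 .
\end{equation}

For $n\ge m+2$ let $b_U(n)$ be the number of $n$-classes in $U$, and put $s'(n)=s(n)-1\ge0$. The difference $b_U(n+1)-b_U(n)$ is at most $1+s'(n)$, and if it is positive then \eqref{four} holds. Thus in all cases
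\[
b_U(n+1)-b_U(n)\le s'(n-1)+2s'(n)+s'(n+1).
\]
Summing, we obtain $b_U(n)\le1+4\sum_{t=0}^ns'(t)\le4\bigl(b(n+1)-n\bigr)$.

By uniform recurrence, every vertex is within some fixed distance $R$ of $U$. Choose one vertex from each $n$-class in $U$. By \eqref{path}, the $R$-balls around these vertices meet every $(n-R)$-class. Each ball has at most $K=(d+1)^R$ vertices, so for large $n$,
\[
n-R\le b(n-R)\le Kb_U(n)\le4K\bigl(b(n+1)-n\bigr).
\]
This gives $\lb\ge1+1/(4K)$.
\end{proof}

The next proposition is an analog for trees of the theorem of Ormes and Pavlov \cite{OP}.

\begin{prop}\label{prop:32}
If $\phi$ is of unbounded type and $\ub<3/2$, then $\phi$ is uniformly recurrent.
\end{prop}

\begin{proof}
Suppose that the distance to some $m$-class $D$ is unbounded. Then the $r$-neighborhoods $D_r$ of $D$ are strictly increasing. By \eqref{path}, if $D_r$ is a union of $t$-classes, then $D_{r+1}$ is a union of $(t+1)$-classes.

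Fix $t\ge m$. The sets $D_0,\dots,D_{t-m}$ are unions of $t$-classes. There are finitely many such unions, so there is a least $r>t-m$ for which $D_r$ is not one. This $D_r$ is a union of $(t+1)$-classes. A $t$-class meeting both $D_r$ and its complement is therefore special, and it is disjoint from $D_{t-m}$.

Now let $x\in D$ and $n\in\Lambda_x$, $n\ge m$. For $0\le j\le(n-m)/2$, Lemma~\ref{lem:prop}\,(1) gives a special $(n-j)$-class which meets $D_j\subset D_{n-j-m}$. It differs from the class found above for $t=n-j$, so $s(n-j)\ge2$. Hence $b(n+1)\ge n+(n-m)/2$. Since $\Lambda_x$ is infinite, $\ub\ge3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
By Proposition~\ref{prop:32}, the coloring is uniformly recurrent in both cases. By Proposition~\ref{prop:branch}, all degrees in the infinite connected graph $X$ are at most $2$.
\end{proof}

\section{Quotient graphs of colorings with bounded differences}\label{sec:ends}

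In this section, we bound the number of ends of $X$. We first count the special classes forced by ends along which the coloring does not recur.

\subsection{Transient components}

\begin{defn}
A set $C\subset VX$ is \emph{transient} if for every $x\in VX$ there is $n$ such that $[x]_n\cap C$ is finite.
\end{defn}

By (Q1), we then have $[x]_n\cap C\subset\{x\}$ for large $n$. Finite sets and finite unions of transient sets are transient. The set $VX$ is transient exactly when $\phi$ is of bounded type.

Let $F\subset VX$ be finite and nonempty. Let $C_1,\dots,C_a$ be the transient infinite components of $X-F$, where $a\ge0$, and let $C$ be their union. The \emph{trace} of a class is its intersection with $C$. A class is \emph{outer} if its trace is infinite or meets at least two of the $C_j$. Put $C_j(r)=\{y\in C_j:\md(y,F)\le r\}$, and fix $m$ such that
\begin{equation}\label{isolate}
[u]_m\cap(F\cup C)\subset\{u\}\quad\text{whenever }\md(u,F)\le1 .
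\end{equation}

\begin{lem}\label{lem:outer}
Let $n\ge m$.
\begin{enumerate}
\item For $r\le n-m+1$, each $C_j(r)$ is a union of traces of $n$-classes.
\item The outer $n$-classes have total weight at least $a$.
\end{enumerate}
\end{lem}

\begin{proof}
For $K\subset C$, let $K^+$ be the set of vertices of $C$ within distance $1$ of $K$. We claim that if $K$ is a union of traces of $n$-classes, then $K^+$ is a union of traces of $(n+1)$-classes. Let $y\in K^+$ and $y'\in[y]_{n+1}\cap C$. By \eqref{path}, there are $z\in K$ and $z'\sim_nz$ with $\md(y',z')\le1$. We have $z'\in F\cup C$, and \eqref{isolate} excludes $z'\in F$. So $z'\in K$ and $y'\in K^+$, as claimed.

(1) By \eqref{isolate}, $C_j(1)$ is a union of traces of $m$-classes. Since $C_j(r)^+=C_j(r+1)$ for $r\ge1$, the statement follows from the claim.

(2) Define the \emph{rank} of a class to be $0$ if its trace is empty, $\infty$ if its trace is infinite, and otherwise the largest $j$ such that it meets $C_j$. Every $n$-class contains an $(n+1)$-class of the same rank.

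For $1\le j\le a$, let $K_j$ be the union of the traces of the $n$-classes of rank at most $j$. It is a finite subset of $C_1\cup\dots\cup C_j$ and contains the nonempty set $C_j(1)$. As $C_j$ is infinite and connected, it has a vertex $y_j\in K_j^+\setminus K_j$. The set $K_j^+$ is also a finite subset of $C_1\cup\dots\cup C_j$, so by the claim $[y_j]_{n+1}$ has rank exactly $j$. But $[y_j]_n$ meets $C_j$ and has rank greater than $j$, so it is outer. We have found $a$ distinct $(n+1)$-classes, each inside an outer $n$-class of strictly greater rank. Since each of these $n$-classes also contains a class of its own rank, their total weight is at least $a$.
\end{proof}

\subsection{Colorings of bounded type}

\begin{proof}[Proof of Theorem~\ref{Main4}]
Let $\phi$ be of bounded type. All components are transient, so Lemma~\ref{lem:outer}\,(2) gives $e(X)\le\liminf s(n)$. Clearly $\liminf s(n)\le\lb$.

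(1) implies (2): Choose $F$ so that $X-F$ has $e$ infinite components, and add its finite components to $F$. Then $VX=F\cup C$. For $n\ge m$, each vertex of $F$ forms an $n$-class, and every other $n$-class equals its trace. Let $F_r$ be the $r$-neighborhood of $F$. By Lemma~\ref{lem:outer}\,(1), no $n$-class meeting $F_{n-m}$ is outer.

Let $y\in F_r$ and $n\in\Lambda_y$, $n\ge m+r$. For $0\le j\le(n-m-r)/2$, Lemma~\ref{lem:prop}\,(1) gives a special $(n-j)$-class meeting $F_{r+j}\subset F_{n-j-m}$. It is not outer, so $s(n-j)\ge e+1$. Since $s(t)\ge e$ for all $t\ge m$,
\[
b(n+1)\ge e(n+1-m)+\tfrac12(n-m-r).
\]
If $b(n)=en+o(n)$, this forces $n\le r+o(r)$. Thus, for some $N=r+o(r)$, every vertex of $F_r$ forms an $N$-class, and
\[
er\le|F_r|\le b(N)=er+o(r).
\]
If $b(n)=en+O(1)$, the same argument gives $|F_r|=er+O(1)$. In that case each $C_j$ has exactly one vertex at distance $r$ from $F$ for all large $r$, so $X$ is a finite graph with $e$ rays attached. Also $s(n)\ge e$ forces $s(n)=e$ for large $n$.

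It remains to prove periodicity at infinity. The $e(n-m)$ sets $C_j(r)\setminus C_j(r-1)$ with $1\le r\le n-m$ are disjoint, nonempty and finite, and each is a union of $n$-classes. So the number of infinite $n$-classes is at most $b(n)-e(n-m)=o(n)$. This number is non-decreasing, hence it takes the same value at some $n$ and $n+1$. Every infinite $n$-class $D$ then contains an $(n+1)$-class $D'$ with $D\setminus D'$ finite.

Let $VZ$ be the set of infinite $n$-classes, with their colors. Let $i_Z(D,E)$ be the number of elements of $N(y)$ in $E$, which is the same for all $y\in D'$. An $n$-class adjacent to one vertex of $D'$ is adjacent to all of them, and so is infinite. Thus $\sum_Ei_Z(D,E)=d$. If $i_Z(D,E)>0$, then infinitely many vertices of $E$ have a neighbor in $D$. One of them lies in $E'$, so $i_Z(E,D)>0$. Therefore $Z$ is a finite colored graph. The map $y\mapsto[y]_n$, defined arbitrarily on the finite classes, is a covering at every vertex of the cofinite set $\bigcup D'$.

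(2) implies (1): Let $f:VX\to VZ$ be a covering outside a finite set $\Sigma$, with $Z$ finite. By Lemma~\ref{lem:compare}\,(1),
\[
b(n)\le|VZ|+|\{y:\md(y,\Sigma)\le n\}|,
\]
which is the required upper bound for either error term. Suppose that every $[x]_n$ is infinite. By the same lemma, for each $n$ there is $z\in VZ$ with $z\sim_nx$, and since $Z$ is finite, one $z$ serves for all $n$. By (Q2), the component of $z$ covers $X$, which is impossible as $X$ is infinite. So $\phi$ is of bounded type, and the first paragraph gives $b(n)\ge en-O(1)$.
\end{proof}

Theorem~\ref{Main3}\,(1) follows: we have $e(X)\le k$, and equality forces $s(n)=k$ for large $n$.

\begin{exam}[$k$ ends]\label{ex:k}
Let $d\ge3$. Take a path of $k$ vertices with distinct non-white colors, and attach a white ray to each. A vertex is determined by its distances to the non-white vertices, so the graph is reduced by \eqref{path}. The map to a single white vertex shows periodicity at infinity. By Theorem~\ref{Main4}, the lift is of bounded type and $s(n)=k=e(X)$ for large $n$.
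\end{exam}

\begin{exam}[infinitely many branch vertices with slope one]
Let $d\ge3$. Take a ray $x_0x_1x_2\cdots$, attach a leaf to $x_{j^2}$ for each $j\ge1$, and color $x_0$ black and everything else white. A vertex is determined by its distance to $x_0$ and by whether it has a neighbor farther from $x_0$, so the graph is reduced. By Theorem~\ref{Main4}, the lift is of bounded type with $b(n)=n+o(n)$. Thus the hypothesis on the type in Theorem~\ref{Main1} is needed.
\end{exam}

\subsection{Colorings of unbounded type}

We keep the notation $F$ and $a$ of Lemma~\ref{lem:outer}. The height of a vertex will record when its class becomes special after a long pause.

\begin{prop}\label{prop:height}
If $\phi$ is of unbounded type and $s(n)\le k$ for large $n$, then $X$ has a height function of width at most $k-a$.
\end{prop}

\begin{proof}
Fix $o\in VX$ and $r\ge1$. For large $n$, the vertices of $B_X(o,r+1)$ lie in distinct $n$-classes, and by transience none of these classes is outer. Lemmas~\ref{lem:outer}\,(2) and~\ref{lem:prop}\,(2) give the following for all large $n$.
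\begin{enumerate}
\item[(i)] At most $k-a$ vertices $x\in B_X(o,r)$ have $n\in\Lambda_x$.
\item[(ii)] If $x,x'\in B_X(o,r)$ are adjacent and $n\in\Lambda_x$, then $\Lambda_{x'}$ meets $\{n-1,n,n+1\}$.
\end{enumerate}

We claim that $\Lambda_o$ has arbitrarily long gaps. Suppose it meets every interval of $g$ positive integers. For $0\le j\le r$ choose $x_j$ at distance $j$ from $o$. By (ii), $\Lambda_{x_j}$ meets every interval of $g+2j$ large integers. Comparing densities in (i) gives $\sum_{j=0}^r(g+2j)^{-1}\le k$, which is false for large $r$.

As $\Lambda_o$ is infinite, we can thus choose an arbitrarily large $n\in\Lambda_o$ with $\Lambda_o\cap[n-2r-1,n-1]=\emptyset$. By (ii), for each $x\in B_X(o,r)$ the set $\Lambda_x$ meets $[n-r,n+r]$ and does not contain $n-r-1$. Put
\[
h_r(x)=\min\bigl(\Lambda_x\cap[n-r,\infty)\bigr)-n .
\]
If $x,x'\in B_X(o,r)$ are adjacent, then $\Lambda_{x'}$ has an element within $1$ of $n+h_r(x)$. This element is not $n-r-1$, so it is at least $n-r$, and $h_r(x')\le h_r(x)+1$. Hence $h_r$ is a height function on $B_X(o,r)$ with $h_r(o)=0$. Its width is at most $k-a$ by (i). A subsequence of $(h_r)$ converges pointwise to the required function.
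\end{proof}

\begin{prop}\label{prop:ends}
Let $\phi$ be of unbounded type, and suppose that $X$ has a height function of finite width $w_0$. Let $E_1,\dots,E_\nu$ be all the infinite components of $X-F$. Then $\nu\le w_0+1$. If $\nu\ge3$, then exactly $\nu-1$ of them are transient.
\end{prop}

\begin{proof}
Among all coverings $f:Y\to X$ with $Y$ connected, and all height functions $h$ on $Y$, choose one of least width $w$. Then $w\le w_0$. Choose a component $\widetilde E_j$ of $f^{-1}(E_j)$ for each $j$. By path lifting it maps onto $E_j$. The sets $\widetilde E_j$ are thus disjoint, infinite and connected, and each $h(\widetilde E_j)$ is an unbounded interval of integers.

Suppose that $E_j$ is not transient. Then there are $x\in VX$ and distinct vertices $x_n\in[x]_n\cap E_j$. Lift them to $y_n\in\widetilde E_j$. The level sets of $h$ are finite, so after passing to a subsequence, $\sigma_jh(y_n)\to+\infty$ for a sign $\sigma_j$. We claim that
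\begin{equation}\label{sign}
\sigma_jh\text{ is bounded above on }\widetilde E_l\text{ for every }l\ne j .
\end{equation}
Otherwise $\sigma_jh$ takes all large values on some $\widetilde E_l$ with $l\ne j$. Fix $r$. For large $n$ we have $\md(x_n,F)>r$, so $B_Y(y_n,r)\subset\widetilde E_j$. Every level set which meets this ball also meets $\widetilde E_l$, and so has at most $w-1$ vertices in the ball.

For each $r$, the pointed balls $B_Y(y_n,r)$, with their colors, indices and functions $h-h(y_n)$, fall into finitely many isomorphism types. A diagonal subsequence therefore converges to a connected colored graph $Y'$ with a base vertex $y'$ and a height function of width at most $w-1$. For every $t$ and all large $n$ in the subsequence, $y'\sim_ty_n\sim_tx_n\sim_tx$. By (Q2), $Y'$ covers $X$. This contradicts the choice of $w$ and proves \eqref{sign}.

Since $\phi$ is of unbounded type, some $E_j$ is not transient. By \eqref{sign}, the function $-\sigma_jh$ takes all large values on each of the other $\nu-1$ sets $\widetilde E_l$. Hence $\nu-1\le w$.

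Finally, suppose that $\nu\ge3$ and that neither $E_1$ nor $E_2$ is transient. As $\sigma_2h$ is unbounded above on $\widetilde E_2$, \eqref{sign} gives $\sigma_1=-\sigma_2$. Then \eqref{sign} shows that $h$ is bounded on $\widetilde E_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}\,(2)]
Proposition~\ref{prop:height} gives the height function, and a ball of radius $r$ meets at most $2r+1$ of its level sets. Suppose that some $X-F$ has $\nu\ge3$ infinite components. By Proposition~\ref{prop:ends}, $a=\nu-1$. Applying it again with the height function of width at most $k-a$, we get $\nu-1\le k-(\nu-1)$, that is, $\nu\le k/2+1$.

An infinite component contains infinitely many disjoint balls of any given radius. If $\phi$ is uniformly recurrent, it therefore meets every class in an infinite set and is not transient. Then $a=0$, and $\nu\ge3$ is impossible.
\end{proof}

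\subsection{Examples of unbounded type}\label{subsec:ex}

We regard a biinfinite word as a colored graph on the line $\Z$. Cancelling the loops, we see that $t\sim_{n+1}t'$ if and only if $t\sim_nt'$ and $\{t\pm1\}$, $\{t'\pm1\}$ are matched by $\sim_n$. So the classes do not depend on $d$. By Lemma~\ref{lem:refine} for $d=2$, the $n$-class of $t$ is given by the \emph{window} $[t-n,t+n]$ of the word, up to reversal.

We use a variant of the word of Ormes and Pavlov \cite{OP}. Put
\[
W_0=1221,\qquad \ell_j=|W_j|,\qquad W_{j+1}=W_j\,0^{2\ell_j^2}\,W_j,\qquad \bu=\cdots000\,\lim_jW_j .
\]
For every $j$, the word $\bu$ consists of infinitely many copies of the palindrome $W_j$, with runs of at least $2\ell_j^2$ zeros on both sides of each. Hence all its classes are infinite. Its support is bounded on the left only, so it has no nontrivial symmetry and is reduced.

\begin{lem}\label{lem:word}
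For $\ell_j^2\le n\le\ell_{j+1}^2$, the number of $n$-classes of $\bu$ is
\[
b_\bu(n)=n+1+\ell_j/2+\min\{n-\ell_j^2,\ \ell_j^2+\ell_j/2\}.
\]
In particular, $b_\bu(n+1)-b_\bu(n)\le2$ for $n\ge16$.
\end{lem}

\begin{proof}
Since $n\le\ell_{j+1}^2$, the windows of $\bu$ are those of $\cdots00W_{j+1}00\cdots$. Write $\ell=\ell_j$, $c=(\ell-1)/2$ and $M=\ell^2+\ell/2$. Index this word by $\Z+\frac12$ so that its two copies of $W_j$ occupy $[-c,c]$ and $[2M-c,2M+c]$. By symmetry, it suffices to consider centers $t<M$. The centers $t<-n-c$ give the zero window, and the others give nonzero windows.

A nonzero window determines $|t|$. Indeed, the right copy is farther from $t$ than the left copy, and at distance more than $\ell^2>2\ell$. If the nearest nonzero letter is at distance more than $\ell$, this distance is $|t|-c$. Otherwise the nonzero letters within distance $2\ell\le n$ of $t$ are exactly those of the left copy, and they locate its midpoint.

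Let $0<t<M$. If the window at $t$ misses the right copy, it is the reversal of the window at $-t$. If it meets the right copy, it has one more nonzero letter at distance $2M-c-t$ from its center than the window at $-t$ has. The latter case occurs for $\min\{n-\ell^2,M\}$ values of $t$. Adding the zero window and the $n+\ell/2$ centers in $[-n-c,0)$ gives the formula.
\end{proof}

\begin{exam}[$\lfloor k/2\rfloor+1$ ends]\label{ex:strands}
Let $d\ge3$, $k\ge2$ and $a=\lfloor k/2\rfloor$. Give the vertex $(t,j)\in\Z\times\{1,\dots,a\}$ the color $(\bu_t,j)$. Join it to $(t\pm1,j)$, and also to $(t,j+1)$ if $j<a$, $\bu_t\ne0$ and $\bu_t\equiv j\pmod 2$. All degrees are at most $3$. Every occurrence of $12$ in $\bu$ connects all $a$ lines, so the graph is connected, with $a$ ends on the left and one on the right.

We have $(t,j)\sim_n(t',j')$ if and only if $j=j'$ and $t\sim_nt'$ in $\bu$. For necessity, forget the second coordinate of the colors; the projection to $\bu$ is then a covering. For sufficiency, an isometry of windows induces an isomorphism between the parts of the graph above them. Thus the graph is reduced, all its classes are infinite, and $b(n)=a\,b_\bu(n)$. Its lift is of unbounded type, with $s(n)\le2a\le k$ for large $n$ and $e(X)=a+1$.

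For $k=1$, take a uniformly recurrent biinfinite Sturmian word without mirror symmetry (cf.\ \cite{KL}). Its $2n+2$ factors of length $2n+1$ are closed under reversal and include exactly two palindromes \cite{DP,Lo}. So $b(n)=n+2$ and $X$ is a line.
\end{exam}

Examples~\ref{ex:k} and~\ref{ex:strands} complete the proof of Theorem~\ref{Main3}.

\begin{proof}[Proof of Theorem~\ref{Main2}\,(2)]
Attach a leaf of a new color $3$ to every vertex of $\bu$ of color $1$. Recoloring the leaves by $1$ and collapsing them gives a covering onto $\bu$. As in Example~\ref{ex:strands}, the classes of the vertices on the line are therefore unchanged. Two leaves are $\sim_n$-related if their base vertices are, and $\sim_{n+1}$-related only if their base vertices are $\sim_n$-related. So the graph is reduced and its lift is of unbounded type.

For $\ell_j^2\le n\le\ell_{j+1}^2$, the number of $n$-classes of leaves is at most the number of letters $1$ in $W_{j+1}$, which is $2^{j+2}\le\ell_j\le\sqrt n$. By Lemma~\ref{lem:word},
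\[
b(n)=n+\min\{n-\ell_j^2,\ \ell_j^2\}+O(\sqrt n).
\]
The minimum is at most $n/2$. It equals $0$ at $n=\ell_j^2$ and $n/2$ at $n=2\ell_j^2$. Hence $\lb=1$ and $\ub=3/2$.
\end{proof}

\section{Colorings of linear complexity without symmetry}\label{sec:rigid}

In this section, we prove Theorem~\ref{Main2}\,(1). We build $T$ as an increasing union of finite colored trees, each very close to a path in size. The new edges will always join two copies of one vertex. Such an edge takes the place of a loop, and so is invisible in small balls. The construction works for all $d\ge2$. We may assume $0<\varepsilon<1/2$.

\subsection{The construction}

At stage $j$ we have two finite colored trees, the \emph{head} $H_j$ and the \emph{tile} $A_j$, and vertices $h_j\in H_j$ and $p_j,q_j\in A_j$. Form an infinite tree $X_j$ from $H_j$ and copies $A_j^1,A_j^2,\dots$ of $A_j$ by adding the following edges, called \emph{links}. Join $h_j$ to the copy of $p_j$ in $A_j^1$. Join $A_j^t$ to $A_j^{t+1}$ at their copies of $q_j$ if $t$ is odd, and at their copies of $p_j$ if $t$ is even. Denote the endpoints of this last link by $z_t\in A_j^t$ and $z_t'\in A_j^{t+1}$. Let $X_j[t]$ be the subtree spanned by $H_j,A_j^1,\dots,A_j^t$, and put
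\[
\lambda_j=\md(p_j,q_j)+1,\qquad\delta_j=|A_j|/\lambda_j,
\]
where $|\cdot|$ counts vertices. We maintain two properties: all degrees in $X_j$ are at most $d$, and some vertex of $H_j$ has degree less than $d$ in $X_j$.

Let $H_0$ be one black vertex $o$ and $A_0$ one white vertex, so that $X_0$ is a ray. Given stage $j$, let $v_j$ be a vertex of $H_j$ nearest to $o$ among those of degree less than $d$ in $X_j$. With $L_{-1}=0$, choose $m_j$ so large that
\begin{equation}\label{choice}
L_j:=m_j\lambda_j-1>L_{j-1},\qquad\eta_j:=\frac{4(|H_j|+|A_j|)}{L_j}\le\frac{\varepsilon}{2^{j+1}} .
\end{equation}
Define
\[
H_{j+1}=X_j[m_j],\quad h_{j+1}=v_j;\qquad A_{j+1}=X_j[m_j+2],\quad p_{j+1}=v_j,\quad q_{j+1}=z_{m_j+2}.
\]
Compare degrees in $X_{j+1}$ with those in $X_j$. Each copy of $v_j$ gains an edge. Each copy of $q_{j+1}$ loses one and gains one. The vertex $z_{m_j}$ of the head loses one. So both properties persist.

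The union of the increasing colored trees $H_j$ is $d$-regular. Indeed, a vertex of $H_j$ has the same degree in $H_{j+1}$ as in $X_j$. If a vertex $u$ had degree less than $d$ in the union, then $\md(o,v_j)\le\md(o,u)$ for all large $j$. This is impossible, since there are finitely many vertices within that distance and each step raises the degree of $v_j$. We take this union as $(T,\phi)$.

Let $\pi_j:X_{j+1}\to X_j[m_j+2]\subset X_j$ be the map which identifies the head with $X_j[m_j]$ and each tile with $X_j[m_j+2]$. It \emph{collapses} every link of $X_{j+1}$: the two endpoints have the same image.

\subsection{Factor complexity}

\begin{prop}\label{prop:complexity}
We have $b(n)\le n+2$ for $n\le L_0$, and
\[
b(n)\le(\delta_j+\eta_j)n\le(1+\varepsilon)n\quad\text{for }L_j<n\le L_{j+1}.
\]
\end{prop}

\begin{proof}
Let $b_j(n)$ be the number of $n$-classes of $X_j$. Map each $A_j^t$ to $A_j$ by the identification, and map $H_j$ to $A_j$ arbitrarily. This is a covering outside the set $\Sigma$ consisting of $H_j$ and the copy of $p_j$ in $A_j^1$. The vertices $z_t,z_t'$ have the same image and are at distance at least $t\lambda_j-1$ from $\Sigma$. By Lemma~\ref{lem:compare}\,(1),
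\begin{equation}\label{twins}
z_t\sim_{L_j-1}z_t'\quad\text{in $X_j$, for all }t\ge m_j .
\end{equation}
The same argument proves \eqref{twins} for $t=m_j$ in the colored graph $A_{j+1}=X_j[m_j+2]$.

Let $y$ lie in the head or a tile of $X_{j+1}$, and let $S$ be $X_j[m_j]$ or $X_j[m_j+2]$ accordingly. Since links are collapsed, $\pi_j(N(y))$ is the multiset of neighbors of $\pi_j(y)$ in the colored graph $S$. We use this in two ways.

First, regard $\pi_j$ as a map to $X_j$. Where it fails to be a covering, one neighbor $z_t'$ is replaced by $z_t$, with $t\in\{m_j,m_j+2\}$. By \eqref{twins} and Lemma~\ref{lem:compare}\,(2), $y\sim_{L_j}\pi_j(y)$ for all $y$. Any given $n$-ball of $T$ is also a ball of $X_J$ for large $J$. Applying $\pi_{J-1},\dots,\pi_j$ in turn, we obtain
\begin{equation}\label{descend}
b(n)\le b_j(n)\quad\text{for }n\le L_j .
\end{equation}
Since $b_0(n)=n+2$, this proves the first assertion.

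Second, regard $\pi_j$ as a map to $A_{j+1}$. It is then a covering except at the single vertex $z=z_{m_j}$ of the head. By Lemma~\ref{lem:compare}\,(2), for $n=L_j+r$ with $r>0$,
\begin{equation}\label{count}
b_{j+1}(n)\le|A_{j+1}|+|\{y\in VX_{j+1}:\md(y,z)<r\}| .
\end{equation}
Seen from $z$, the tree $X_{j+1}$ is a chain. It begins with $m_j$ copies of $A_j$, and then alternates between two copies of $H_j$ and $2m_j+4$ copies of $A_j$. The chain crosses each copy of $A_j$ between $p_j$ and $q_j$. So the $t$-th copy of $A_j$ is at distance at least $(t-1)\lambda_j$ from $z$, and the $t$-th pair of copies of $H_j$ is at distance at least $tL_j$. The last term of \eqref{count} is therefore at most $\delta_jr+|A_j|+2|H_j|r/L_j$. Moreover,
\[
|A_{j+1}|=|H_j|+(m_j+2)|A_j|\le\delta_jL_j+|H_j|+3|A_j| .
\]
For $n>L_j$ we conclude that
\[
b_{j+1}(n)\le\delta_jn+|H_j|+4|A_j|+2|H_j|\,n/L_j\le(\delta_j+\eta_j)n .
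\]
By \eqref{descend}, the same bound holds for $b(n)$ if $n\le L_{j+1}$.

Finally, $\lambda_{j+1}\ge(m_j+2)\lambda_j$ gives $\delta_{j+1}\le\delta_j+|H_j|/L_j\le\delta_j+\eta_j$. As $\delta_0=1$, \eqref{choice} yields $\delta_j+\eta_j\le1+\varepsilon$.
\end{proof}

\subsection{Automorphisms}

Both $H_{j+1}$ and $A_{j+1}$ are partitioned into copies of $H_j$ and $A_j$. Iterating, we partition every $H_J$ with $J\ge j$, and hence $T$, into copies of $H_j$ and $A_j$. We call them \emph{$j$-pieces}. Each comes with an identification with $H_j$ or $A_j$, and $H_j\subset T$ is one of them.

Let $\Pi_j:T\to X_j$ identify each $(j+1)$-piece with $X_j[m_j]$ or $X_j[m_j+2]$. Then $\Pi_j=\pi_j\circ\Pi_{j+1}$, and
\begin{equation}\label{collapse}
\text{$\Pi_j$ collapses an edge if and only if it joins two different $(j+1)$-pieces.}
\end{equation}
Indeed, $\Pi_j$ is injective on each $(j+1)$-piece. Conversely, given an edge between two of them, take the largest $l\ge j+1$ such that it joins different $l$-pieces. Then $\Pi_l$ sends it to a link of $X_l$, which $\pi_{l-1}$ collapses.

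\begin{prop}\label{prop:rigid}
The group $\Gamma$ of $(T,\phi)$ is trivial.
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma$. We show by induction that $\gamma$ maps every $j$-piece onto a $j$-piece of the same kind, respecting the identifications. For $j=0$ this says that $\gamma$ preserves colors.

Assume it for $j$. The map $\Pi_j$ sends a $j$-piece $P$ onto $A_j^{t(P)}$ for some $t(P)\ge0$, where $A_j^0$ means $H_j$. By \eqref{collapse}, the values of $t$ on adjacent pieces differ by at most $1$. Each piece with $t>0$ is adjacent to one with value $t-1$. Thus $t(P)$ is the distance from $P$ to the nearest head in the adjacency graph of the $j$-pieces, and $t(\gamma P)=t(P)$. It follows that $\Pi_j\circ\gamma=\Pi_j$. By \eqref{collapse}, $\gamma$ permutes the $(j+1)$-pieces. It respects their kinds and identifications, since these are given by $\Pi_j$.

For any vertex $u$, both $u$ and $\gamma u$ lie in the piece $H_j$ when $j$ is large. Hence $\gamma u=u$.
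\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}\,(1)]
Propositions~\ref{prop:complexity} and~\ref{prop:rigid} give the bound on $b(n)$ and $X=T$. For $d\ge3$ this graph has infinitely many ends. So $\phi$ is of unbounded type by Theorem~\ref{Main4}, and $s(n)$ is unbounded by Theorem~\ref{Main3}. Since $\varepsilon<1/2$, Proposition~\ref{prop:32} gives uniform recurrence.
\end{proof}

We close by checking that Theorem~\ref{Main1} applies to colorings which are not quasi-Sturmian. The argument is a standard use of bispecial factors \cite{Ca2}.

\begin{exam}[slope one with $b(n)-n\to\infty$]\label{ex:notQS}
Run the construction with $d=2$. It produces a reduced biinfinite binary word, which by Section~\ref{subsec:ex} lifts to a coloring of the same complexity for every $d$. Each $A_j$ is a path from $p_j$ to $q_j$, so $\delta_j=1$ and $b(n)=n+o(n)$ by Proposition~\ref{prop:complexity}. As $e(X)=2>\lb$, the type is unbounded.

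Read $H_j$ from $v_j$ and $A_j$ from $p_j$ as words, and let a bar denote reversal. Put $U=A_j\overline{A_j}$, $V=\overline{H_j}H_j$ and $m=m_j$. By \eqref{collapse}, our word is a concatenation of blocks $VU^m$ and $VU^{m+2}$, and both occur. It is not periodic, so $UV\ne VU$.

There is a word $P$ such that every right-infinite product of $U$ and $V$ begins with $P$, followed by one letter if the first factor is $U$ and by the other letter if it is $V$. To find $P$, keep moving a common first letter of $U$ and $V$ to the end of both. This stops, because $UUU\cdots\ne VVV\cdots$. Let $S$ be the analogous suffix for left-infinite products.

All four of $UU^mU$, $UU^mV$, $VU^mU$, $VU^mV$ occur in the concatenation. Hence both $0SU^mP$ and $1SU^mP$ have two right extensions, where $0,1$ are the colors. Letting $j$ vary, the word complexity satisfies $p(n+1)-p(n)\ge2$ infinitely often, so $p(n)-n\to\infty$. Since $b(n)\ge p(2n+1)/2$, we obtain $b(n)-n\to\infty$.
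\end{exam}

\end{document}
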